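# Dual-Frame Generalized Harmonic Gauge at Null Infinity without Singular Terms or Peeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperboloidal formulations of general relativity in generalized harmonic gauge (GHG) contain formally singular terms at future null infinity. The regular conformal formulations avoid such terms, but require the Weyl tensor to peel. We give a first order symmetric hyperbolic reduction of the vacuum equations in dual-frame GHG that has neither restriction. Its coefficients and sources are smooth up to and including null infinity, whether or not the constraints hold. We prove that it is locally well posed in unweighted Sobolev spaces, that the constraints propagate, and that only the two gravitational wave polarizations radiate. With an algebraic compactification, smooth data generate no logarithms at any order. With a logarithmic compactification, a large class of spacetimes that violate peeling provide smooth data for the system. The construction combines fractional damping of the unphysical fields with a gauge driver that obeys an ordinary differential equation.

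## I. Introduction

Gravitational waves are defined unambiguously only at future null infinity $\mathscr I^+$, and compactified hyperboloidal slices offer a way to place it on a numerical grid. One would like the equations on such slices to be regular. One would also like them to admit the spacetimes of physical interest, which need not have a smooth conformal boundary. Logarithmic terms and violations of peeling are compatible with the field equations [1,2] and are expected in scattering problems [3].

Friedrich's conformal field equations [4] are regular and symmetric hyperbolic. So is the recent formulation of Nützi [5], which has been used for waveform extraction and matching at a fixed $\mathscr I^+$ [6]. Both evolve the rescaled Weyl tensor, which is unbounded when peeling fails. Formulations for the conformal metric [7] have now reached three dimensions [8] and binary black holes [9]. They contain *formally singular* terms, that is, divergent coefficients multiplying combinations of fields that are expected to vanish at $\mathscr I^+$.

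The dual-frame approach [10] keeps a Cartesian tensor basis and compactifies only the coordinates. A regular system of this kind is known for the semilinear good-bad-ugly model [11]. For general relativity, Duarte, Feng, Gasperín and Hilditch [12], building on [13], obtained a symmetric hyperbolic system of 55 equations. In it the gauge and the constraint addition suppress unphysical radiation and, on the basis of formal expansions, postpone logarithms to a finite order. Two kinds of formally singular terms remain, and they are the terms responsible for the suppression. In spherical symmetry the approach has been implemented [14] and the number of singular terms reduced, though not to zero [15].

Here we remove these terms altogether, without symmetry, and keep the suppression. We obtain a system of 51 equations with the following properties.

1. It is symmetric hyperbolic, with coefficients and sources that are smooth up to $\mathscr I^+$ (Theorem 1).
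2. It is well posed without boundary conditions, it preserves smoothness and the constraints, and only two fields radiate (Theorem 2).
3. It admits, as $C^\infty$ data, spacetimes with logarithmic terms or slowly decaying stationary tails (Theorem 3).

To our knowledge this is the first regular formulation of the full vacuum equations at $\mathscr I^+$ that does not assume peeling.

Several ingredients have precedents. Hintz and Vasy [16] and Hintz [17] used constraint damping and modified gauges to obtain improved decay at fractional rates. They prove existence in weighted spaces, for equations that are not regular in the present sense. Gauge drivers are used in [12,13,18], and an auxiliary field that absorbs the logarithm of the model problem appears in [11]. Our driver is close in spirit to Blanchet's radiative coordinates [19]. Slow compactifications go back to [20], and the coordinate $1/\log R$ is the logarithmic blow-up of geometric analysis [21]. What is new is a matching of gauge, damping, compactification and reduction variables under which every term is regular.

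Section II fixes the framework. The gauge and the constraint addition are chosen in section III, and the first order reduction is carried out in section IV. Section V shows that no formally singular terms are present. Section VI treats hyperbolicity and its consequences, section VII treats initial data, and section VIII concludes.

## II. Framework

### A. Representation of the metric

We work on $\mathbb R\times\mathbb R^3$ with coordinates $X^\mu=(T,X^i)$, and all tensor components refer to this frame. We write $R=|X|$, $n^i=X^i/R$ and $u=T-R$, and a dot denotes $\partial_T$. The metric is represented by

$$
\mathfrak g^{\mu\nu}=\sqrt{|g|}\,g^{\mu\nu}=\eta^{\mu\nu}+h^{\mu\nu},\qquad 
\Gamma^\mu:=\partial_\nu h^{\mu\nu}=\sqrt{|g|}\,\Box X^\mu .
\tag{1}
$$

The matrix inverse of $\mathfrak g^{\mu\nu}$ is $\mathfrak g_{\mu\nu}$. All other indices are moved with $\eta=\mathrm{diag}(-1,1,1,1)$. For a covector $\zeta$ and a vector $V$ let

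$$
\mathcal S(\zeta,V)^{\alpha\beta}=2\zeta_\lambda\mathfrak g^{\lambda(\alpha}V^{\beta)}-\mathfrak g^{\alpha\beta}\zeta_\lambda V^\lambda .
\tag{2}
$$

We write $\mathcal S(\partial,V)$ when $\zeta_\lambda V^\mu$ is replaced by $\partial_\lambda V^\mu$. Expanding the superpotential in the Landau–Lifshitz form of the Einstein tensor [22] gives, in any coordinates,

$$
2|g|G^{\alpha\beta}=\mathfrak g^{\mu\nu}\partial_\mu\partial_\nu h^{\alpha\beta}-\mathcal S(\partial,\Gamma)^{\alpha\beta}-Q(\partial h)^{\alpha\beta}.
\tag{3}
$$

Here, for an array $P_\lambda^{\mu\nu}$ in place of $\partial_\lambda h^{\mu\nu}$,

$$
\begin{aligned}
Q(P)^{\alpha\beta}={}&P_\mu^{\alpha\nu}P_\nu^{\beta\mu}-P_\mu^{\mu\lambda}P_\lambda^{\alpha\beta}
+\tfrac12\mathfrak g^{\alpha\beta}\mathfrak g_{\lambda\mu}P_\rho^{\lambda\nu}P_\nu^{\mu\rho}\\
&-2\mathfrak g_{\mu\nu}\mathfrak g^{\lambda(\alpha}P_\rho^{\beta)\nu}P_\lambda^{\mu\rho}
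+\mathfrak g_{\lambda\mu}\mathfrak g^{\nu\rho}P_\nu^{\alpha\lambda}P_\rho^{\beta\mu}\\
&+\tfrac18\big(2\mathfrak g^{\alpha\lambda}\mathfrak g^{\beta\mu}-\mathfrak g^{\alpha\beta}\mathfrak g^{\lambda\mu}\big)
\big(2\mathfrak g_{\nu\rho}\mathfrak g_{\sigma\tau}-\mathfrak g_{\rho\sigma}\mathfrak g_{\nu\tau}\big)P_\lambda^{\nu\tau}P_\mu^{\rho\sigma}.
\end{aligned}
\tag{4}
$$

A subscript $\eta$ on $\mathcal S$ or $Q$ means that $\mathfrak g$ is replaced by $\eta$.

### B. Radiative, gauge and constraint components

Let $L=\partial_T+\partial_R$ and $\underline L=\partial_T-\partial_R$, so that $L_\mu=-\partial_\mu u$ and $L\cdot\underline L=-2$. The projector onto the coordinate spheres is $q^{\mu\nu}=\eta^{\mu\nu}+L^{(\mu}\underline L^{\nu)}$. For a symmetric tensor $k$ and a vector $V$ define

$$
\begin{aligned}
\mathcal Tk&=q\cdot k\cdot q-\tfrac12(\mathrm{tr}_qk)\,q,\\
\mathcal Ak&=\tfrac12\,q\cdot k\cdot\underline L-\tfrac18k(\underline L,\underline L)\,L-\tfrac14(\mathrm{tr}_qk)\,\underline L,\\
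\mathcal G(V)^{\mu\nu}&=\mathcal S_\eta(-L,V)^{\mu\nu}=(L\cdot V)\eta^{\mu\nu}-2L^{(\mu}V^{\nu)},\\
\mathcal J(V)^{\mu\nu}&=\underline L^{(\mu}V^{\nu)}+\tfrac14(L\cdot V)\underline L^\mu\underline L^\nu .
\end{aligned}
\tag{5}
$$

These maps depend only on $n^i$. They satisfy $(\mathcal Tk)\cdot L=\mathcal G(V)\cdot L=0$ and $\mathcal T\mathcal G=\mathcal T\mathcal J=0$. Moreover,

$$
k=\mathcal Tk+\mathcal G(\mathcal Ak)-\mathcal J(k\cdot L).
\tag{6}
$$

It suffices to check (6) on a basis. It is immediate if $k=\mathcal Tk$. Let $v$ be tangent to the spheres. For $k=L^\mu L^\nu$, $L^{(\mu}v^{\nu)}$, $q^{\mu\nu}$ we have $k\cdot L=0$ and $\mathcal Ak=-\frac12L,\,-\frac12v,\,-\frac12\underline L$ respectively. For $k=\underline L^\mu\underline L^\nu$, $\underline L^{(\mu}L^{\nu)}$, $\underline L^{(\mu}v^{\nu)}$ we have $\mathcal Ak=0$ and $k\cdot L=-2\underline L,\,-L,\,-v$. Substitution gives (6) in each case.

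Equation (6) splits $k$ into two radiative, four gauge and four constraint components.

*The weak null structure.* The only property of $Q$ that we need, apart from its polynomial form, is the following version of the weak null condition [23]:

$$
P_\lambda=-L_\lambda k,\quad k\cdot L=0\quad\Longrightarrow\quad Q_\eta(P)^{\alpha\beta}=\tfrac12|\mathcal Tk|^2L^\alpha L^\beta .
\tag{7}
$$

Indeed, each of the first five terms of (4) contains $k\cdot L$ or $L\cdot L$. The last equals $\frac14L^\alpha L^\beta[2k^{\mu\nu}k_{\mu\nu}-(k^\mu{}_\mu)^2]$. Since $k\cdot L=0$, the contractions in the bracket may be taken with $q$, and it equals $2|\mathcal Tk|^2$.

### C. Hyperboloidal compactification

For large $R$, let $x(R)$ decrease to zero as $R\to\infty$, and define

$$
w=-\frac{dR}{dx},\qquad t=T-R-x .
\tag{8}
$$

Attaching the sphere $x=0$ to $\mathbb R^3$ gives a closed ball $\bar\Sigma$, whose boundary sweeps out $\mathscr I^+$. From now on $C^\infty$ means smooth in $(x,n^i)$ up to and including the boundary.

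Let $e_i$ be the derivative with respect to $X^i$ at fixed $t$, and $\slashed\partial_i$ the gradient on the unit sphere. Then

$$
\partial_\mu=t_\mu\partial_t+\delta^i_\mu e_i,\qquad 
t_\mu:=\partial_\mu t=-L_\mu+\frac{\partial_\mu R}{w},\qquad 
e_i=-\frac{n_i}{w}\partial_x+\frac1R\slashed\partial_i .
\tag{9}
$$

In particular $\partial_t=\partial_T$.

We also choose a function $\chi(R)>0$, the factor by which the unphysical fields will be suppressed. With a prime denoting $d/dR$, we require

$$
\frac Rw,\qquad \frac{w}{R\chi},\qquad \varepsilon:=\frac{\sqrt w\,\chi}{R},\qquad \frac{Rw'}{w},\qquad \frac{R\chi'}{\chi}\quad\in C^\infty,
\tag{10}
$$

with $R/w=0$ at $x=0$. Two families with $\chi=x^{-\kappa}$ and integer $\kappa$ meet these conditions.

| Family | $R$ | $R/w$ | $w/(R\chi)$ | $\varepsilon$ | $Rw'/w$ | $R\chi'/\chi$ |
|---|---|---|---|---|---|---|
| Algebraic | $x^{-\ell}$ | $x/\ell$ | $\ell x^{\kappa-1}$ | $\sqrt\ell\,x^{(\ell-1)/2-\kappa}$ | $1+1/\ell$ | $\kappa/\ell$ |
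| Logarithmic | $e^{1/x}$ | $x^2$ | $x^{\kappa-2}$ | $x^{-\kappa-1}e^{-1/(2x)}$ | $1+2x$ | $\kappa x$ |

In the algebraic family $\ell\ge3$ is odd and $1\le\kappa\le(\ell-1)/2$. Its simplest member has $w\propto R^{4/3}$ and $\chi=R^{1/3}$. In the logarithmic family $\kappa\geq2$.

All error terms will be measured by the single function

$$
\omega:=\frac{R}{w\chi}.
$$

By (10), both $1/\chi$ and $\omega$ are smooth and vanish at $x=0$. We will use repeatedly that

$$
\frac1{\sqrt w}=\omega\varepsilon,\qquad \frac\chi R=\omega\varepsilon^2,\qquad \frac1R=\frac{\omega\varepsilon^2}{\chi},\qquad \frac{\sqrt w}{R}=\frac\varepsilon\chi,\qquad \frac{w\omega}{R}=\frac1\chi .
\tag{11}
$$

Hence $Re_i$ and $\sqrt w\,e_i$ are smooth vector fields on $\bar\Sigma$, tangent to its boundary. If $\rho$ is any product of powers of $R$, $w$ and $\chi$, then

$$
e_i(\rho\,C^\infty)\subset R^{-1}\rho\,C^\infty .
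\tag{12}
$$

*The interior.* The explicit formulas for the prescribed fields in this paper are meant for large $R$. We extend these fields smoothly and independently of time to the rest of $\mathbb R^3$. We ask only that the level sets of $t$ be spacelike for $\eta$, that $w>0$, and that the matrix $M$ below be invertible. The choice of extension plays no role.

## III. Gauge and constraint addition

An ugly field in the sense of [12] satisfies $\Box\phi=2pR^{-1}\dot\phi+S$. If $R\phi$ is evolved, the damping term acquires the divergent coefficient $pw/R$ after compactification. Evolving $R^{1+p}\phi$ removes this coefficient, but a source of order $R^{-3}$ then contributes $wR^{p-2}$. Since $1/w$ is integrable, this can be bounded only for $p<1$. We therefore give up the integer values of $p$ used in [12] and replace $p/R$ by

$$
\gamma:=\chi'/\chi\in R^{-1}C^\infty .
$$

### A. Rescaling

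Fix a time-independent symmetric tensor $h_0$ and vector $f$ with

$$
h_0\in\omega C^\infty,\qquad w\,h_0(L,L)\in C^\infty,\qquad f\in\omega R^{-1}C^\infty .
\tag{13}
$$

Both may be zero. Their purpose is to carry the stationary part of the data, and they need not satisfy any field equation. The evolved metric variable $\Phi$ is defined by

$$
h=h_0+M\Phi,\qquad M=\frac1R\Big[\mathcal T+\frac1\chi(1-\mathcal T)\Big].
\tag{14}
$$

Thus $M\in R^{-1}C^\infty$ and $M^{-1}\in R\chi C^\infty$, and

$$
\partial_RM=-M/R-\gamma(1-\mathcal T)M .
\tag{15}
$$

### B. Gauge and gauge driver

The harmonic constraints are $Z^\mu:=\Gamma^\mu-F^\mu$, and we choose the gauge sources

$$
F=f+2\gamma\,\mathcal A(h-h_0)-\frac{2m}{R^2}L .
\tag{16}
$$

The second term damps the four gauge components. The scalar $m$ is the gauge driver. Instead of a wave equation it obeys

$$
\partial_tm=-\tfrac18|\mathcal T\dot\Phi|^2 ,
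\tag{17}
$$

which has the form of the flux term in the Bondi mass loss formula.

### C. The field equations in second order form

We take as reduced Einstein equations

$$
\mathfrak g^{\mu\nu}\partial_\mu\partial_\nu h=\mathcal S(\partial,F)+Q(P)+2\gamma\mathcal J(Z),\qquad P_\lambda:=\partial_\lambda h+L_\lambda\mathcal J(Z).
\tag{18}
$$

The last term damps the four constraint components. Evaluating $Q$ on $P$ instead of $\partial h$ is a second constraint addition, which will allow us to use (7) even when $Z\neq0$. By (3), equation (18) is equivalent to

$$
2|g|G=-\mathcal S(\partial,Z)+2\gamma\mathcal J(Z)+Q(P)-Q(\partial h).
\tag{19}
$$

The right-hand side vanishes when $Z\equiv0$.

## IV. First order reduction

### A. Picking the variables

Set $\Pi=\partial_t\Phi$ and $D_j=e_j\Phi$, and let

$$
a=-\mathfrak g^{\mu\nu}t_\mu t_\nu,\qquad b^i=\mathfrak g^{i\mu}t_\mu,\qquad c^{ij}=\mathfrak g^{ij}.
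$$

We denote the inverse of $c^{ij}$ by $c_{ij}$. By the chain rule, the left-hand side of (18) is

$$
M\big[-a\,\partial_t\Pi+2b^ie_i\Pi+c^{ij}e_iD_j\big]+E,
\tag{20}
$$

where

$$
E=\big[c^{ij}(\partial_i\partial_jt)M+2b^ie_iM\big]\Pi+c^{ij}\big[e_ie_jh_0+(e_ie_jM)\Phi+2(e_iM)D_j\big].
\tag{21}
$$

On the right-hand side, spatial derivatives of $m$ occur only through $\mathcal S(\partial,F)$. We separate them by writing that side as

$$
K-MB^ie_im,\qquad B^i:=2R^{-2}M^{-1}\mathcal S(dX^i,L).
\tag{22}
$$

Then $K$ is algebraic in $(\Phi,m,\Pi,D_j)$ once (17) is used.

The term $B^ie_im$ requires care. By (17), $m$ is only as differentiable as $\Pi$, so treating this term as a source would lose a derivative. We absorb it into the reduction variable

$$
\Psi_j:=\sqrt w\,(D_j+mB_j),\qquad B_j:=c_{jk}B^k .
\tag{23}
$$

With this definition $e_im$ cancels:

$$
c^{ij}e_iD_j+B^ie_im=c^{ij}\big[w^{-1/2}e_i\Psi_j+(e_iw^{-1/2})\Psi_j-m\,e_iB_j\big].
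\tag{24}
$$

The evolved variables are the $10+1+10+30$ components of $U=(\Phi,m,\Pi,\Psi_j)$.

### B. Picking the equations

We follow the pattern of the Fischer–Marsden reduction [24]. Multiplying (18) by $wM^{-1}$ and differentiating (23) in time, we obtain

$$
\boxed{\;
\begin{aligned}
\partial_t\Phi&=\Pi,\\
\partial_tm&=-\tfrac18|\mathcal T\Pi|^2,\\
wa\,\partial_t\Pi&=2wb^ie_i\Pi+c^{ij}\sqrt w\,e_i\Psi_j+S_\Pi,\\
c^{ij}\partial_t\Psi_j&=c^{ij}\sqrt w\,e_j\Pi+S^i_\Psi,
\end{aligned}\;}
\tag{25}
$$

with sources

$$
\begin{aligned}
S_\Pi&=wM^{-1}(E-K)+wc^{ij}\big[(e_iw^{-1/2})\Psi_j-m\,e_iB_j\big],\\
S_\Psi^i&=c^{ij}\sqrt w\,\big(\dot mB_j+m\dot B_j\big).
\end{aligned}
\tag{26}
$$

In (26), derivatives of $\Phi$ and $m$ are always eliminated by the substitutions

$$
\dot\Phi\to\Pi,\qquad \dot m\to-\tfrac18|\mathcal T\Pi|^2,\qquad e_j\Phi\to D_j:=w^{-1/2}\Psi_j-mB_j .
\tag{27}
$$

The sources are therefore functions of position and of $U$ alone.

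*Reduction constraints.* The quantities $C_j:=\Psi_j-\sqrt w\,(e_j\Phi+mB_j)$ satisfy $\partial_tC_j=0$ by the first, second and fourth equations of (25). When they vanish, (25) is equivalent to (17) and (18).

## V. Absence of formally singular terms

We first examine the coefficient of $\partial_t\Pi$. By (9),

$$
wa=2-\frac1w-w\,h(L,L)+2h(L,dR)-\frac1wh(dR,dR).
\tag{28}
$$

Since $(\mathcal T\Phi)\cdot L=0$,

$$
w\,h(L,L)=w\,h_0(L,L)+\frac{w}{R\chi}\Phi(L,L).
$$

So $wa$ is smooth on $\bar\Sigma\times\mathbb R^{51}$, as is $c^{ij}$.

Let $\mathcal U\subset\bar\Sigma\times\mathbb R^{51}$ be the open set on which $wa>0$ and $c^{ij}$ is positive definite. At interior points these conditions say that the metric is Lorentzian, the slices are spacelike and $\partial_t$ is timelike. At $x=0$ we have $\mathfrak g=\eta$. Hence $\mathfrak g_{\mu\nu}$ and $c_{ij}$ are smooth on $\mathcal U$.

**Theorem 1.** *Assume (10) and (13). In smooth coordinates $y^p$ on $\bar\Sigma$, the system (25) has the form*

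$$
\mathbf A^t(y,U)\,\partial_tU=\mathbf A^p(y,U)\,\partial_pU+\mathbf S(y,U),
\tag{29}
$$

*where $\mathbf A^t$, $\mathbf A^p$ and $\mathbf S$ are smooth on all of $\mathcal U$, including $x=0$. The matrices are symmetric and $\mathbf A^t$ is positive definite. At $x=0$, in the ordering $(\Phi,m,\Pi,\Psi)$,*

$$
\mathbf A^x=\mathrm{diag}(0,0,2,0).
\tag{30}
$$

The rest of this section is the proof. Smoothness is evident away from the boundary, so we work near $x=0$. Throughout, $U$ is an arbitrary point of the state space. No constraint and no decay of $U$ is assumed.

### A. Stratified null forms

Let $\mathcal O$ denote the smooth functions on $\mathcal U$. Adapting the terminology of [12], we call the elements of

$$
\mathcal N:=\omega R^{-2}\mathcal O
$$

stratified null forms. They are harmless because

$$
wM^{-1}\mathcal N\subset wR\chi\,\omega R^{-2}\mathcal O=\mathcal O .
\tag{31}
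$$

By (11), $R^{-3}\mathcal O\subset\mathcal N$. Our task is to show that $E-K\in\mathcal N$.

*Sizes of the fields.* By (22), $B_j=(\chi/R)\beta_j$, where $\beta_j$ is a smooth function of position and of $h$. Equations (11)–(14) and (27) then give

$$
h\in\omega\mathcal O,\qquad D_j\in\omega\mathcal O,\qquad \dot h=M\Pi\in R^{-1}\mathcal O,
$$

$$
e_ih=e_ih_0+(e_iM)\Phi+MD_i\in\omega R^{-1}\mathcal O .
$$

Since $t_\lambda+L_\lambda\in\omega C^\infty$ and $F\in\omega R^{-1}\mathcal O$, it follows that

$$
\partial_\lambda h=-L_\lambda\dot h+\omega R^{-1}\mathcal O,\qquad Z=-\dot h\cdot L+\omega R^{-1}\mathcal O .
\tag{32}
$$

We also have $\mathfrak g_{\mu\nu}-\eta_{\mu\nu}=-\mathfrak g_{\mu\alpha}h^{\alpha}{}_\nu\in\omega\mathcal O$. The coefficients of $\mathcal S-\mathcal S_\eta$ and $Q-Q_\eta$ therefore lie in $\omega\mathcal O$.

### B. The wave operator

Differentiating (9) gives

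$$
\partial_i\partial_jt=-\frac{w'}{w^2}n_in_j-\Big(1-\frac1w\Big)\frac{q_{ij}}R .
$$

Hence $c^{ij}\partial_i\partial_jt=-2/R+\omega R^{-1}\mathcal O$. Next, $b^i=-n^i+\omega\mathcal O$ and $e_iM\in R^{-2}C^\infty$, so (15) gives

$$
2b^ie_iM=2M/R+2\gamma(1-\mathcal T)M+\mathcal N .
$$

The two multiples of $M/R$ cancel in (21). The three terms in the second bracket of (21) lie in $\mathcal N$, by (12) and $D_j\in\omega\mathcal O$. Thus

$$
E=2\gamma(1-\mathcal T)\dot h+\mathcal N .
\tag{33}
$$

### C. Gauge sources, nonlinearity and constraint addition

*Gauge sources.* Apart from the term containing $e_im$, which was removed in (22),

$$
e_iF=e_if+2e_i(\gamma\mathcal AM)\Phi+2\gamma\mathcal AMD_i-2m\,e_i(R^{-2}L)\in\mathcal N .
$$

The time derivative is

$$
\dot F=2\gamma\mathcal A\dot h+\frac{|\mathcal T\Pi|^2}{4R^2}L\in R^{-2}\mathcal O .
$$

Now $\mathcal G(L)=-2L\otimes L$ and $\mathcal T\dot h=\mathcal T\Pi/R$. The gauge sources therefore contribute to $K$ the amount

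$$
\mathcal G(\dot F)+\mathcal N=2\gamma\,\mathcal G(\mathcal A\dot h)-\tfrac12|\mathcal T\dot h|^2L\otimes L+\mathcal N .
\tag{34}
$$

*Nonlinearity.* By (32) and (6),

$$
P_\lambda=-L_\lambda k+\omega R^{-1}\mathcal O,\qquad k=\dot h+\mathcal J(\dot h\cdot L)=\mathcal T\dot h+\mathcal G(\mathcal A\dot h).
$$

This tensor satisfies $k\in R^{-1}\mathcal O$, $k\cdot L=0$ and $\mathcal Tk=\mathcal T\dot h$. Hence (7) gives

$$
Q(P)=\tfrac12|\mathcal T\dot h|^2L\otimes L+\mathcal N .
\tag{35}
$$

*Constraint addition.* By (32),

$$
2\gamma\mathcal J(Z)=-2\gamma\mathcal J(\dot h\cdot L)+\mathcal N .
\tag{36}
$$

In the sum of (34)–(36) the quadratic terms cancel. The linear terms combine by (6), and we find

$$
K=2\gamma(1-\mathcal T)\dot h+\mathcal N .
\tag{37}
$$

Comparison with (33) shows that $E-K\in\mathcal N$. By (31), $wM^{-1}(E-K)\in\mathcal O$.

### D. The remaining terms

*Sources.* From $B_j=(\chi/R)\beta_j$, (12) and $e_ih\in R^{-1}\mathcal O$ we get $e_iB_j\in\chi R^{-2}\mathcal O$. Consequently

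$$
w\,e_iB_j\in\frac{\varepsilon^2}{\chi}\mathcal O,\qquad w\,e_iw^{-1/2}\in\frac\varepsilon\chi C^\infty,\qquad \sqrt w\,B_j,\ \sqrt w\,\dot B_j\in\varepsilon\mathcal O .
$$

Both sources in (26) thus belong to $\mathcal O$.

*Principal part.* We have already seen that $wa$, $c^{ij}$ and $\sqrt w\,e_i$ are smooth. Using $n^i\slashed\partial_i=0$,

$$
wb^ie_i=-b^in_i\,\partial_x+\frac wR(b^i+n^i)\slashed\partial_i .
$$

This is smooth, because $b^i+n^i\in\omega\mathcal O$ and $w\omega/R=1/\chi$. At $x=0$ it equals $\partial_x$, whereas $\sqrt w\,e_i$ has no $\partial_x$ component there. This gives (30).

Finally, the principal part of (25) acts as the identity on the tensor indices of $\Phi$. We have $\mathbf A^t=\mathrm{diag}(1,1,wa,c^{ij})$, which is positive definite on $\mathcal U$. The $\Pi$–$\Psi$ and $\Psi$–$\Pi$ blocks of $\mathbf A^p$ both come from $c^{ij}\sqrt w\,e_j$, so $\mathbf A^p$ is symmetric. This proves Theorem 1. ∎

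**Remark 1.** The cancellations above are algebraic identities and can be carried out once and for all. What remains is polynomial in $U$, $\mathfrak g_{\mu\nu}$ and $c_{ij}$, with smooth coefficients. No limit of the evolved fields has to be taken at $\mathscr I^+$.

## VI. Hyperbolicity and its consequences

We call data *admissible* if their graph lies in $\mathcal U$.

**Theorem 2.** *Assume (10) and (13). Let $s\ge3$ be an integer and let $U_0\in H^s(\bar\Sigma)$ be admissible.*

*(i) For some $t_*>0$, the system (25), with no boundary conditions, has a unique solution*

$$
U\in C([0,t_*];H^s)\cap C^1([0,t_*];H^{s-1})
$$

*with $U(0)=U_0$. It depends continuously on $U_0$. If $U_0\in C^\infty$, then $U$ is smooth on $[0,t_*]\times\bar\Sigma$.*

*(ii) Whether or not the constraints hold,*

$$
\lim_{R\to\infty}R\,\dot h=\mathcal T\Pi|_{x=0},\qquad (1-\mathcal T)(h-h_0)=O\big(R^{-1}\chi^{-1}\big).
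$$

*(iii) Let $s\geq4$. If $C_j$, $Z^\mu$ and the Einstein constraints $G^{\mu\nu}t_\nu$ vanish initially, then $g$ is a vacuum metric on $[0,t_*]\times\mathbb R^3$. If they vanish initially only on a collar $x<x_1$, then $g$ is vacuum on $0<x<x_1-C_*t$, for some constant $C_*$.*

*Existence.* We use the standard theorem for quasilinear symmetric hyperbolic systems on $\mathbb R^3$ [25]. For smooth coefficients and uniformly positive $\mathbf A^t$, it gives a unique local solution in the class stated in (i), depending continuously on the data. The solution is smooth on its whole interval of existence if the data are smooth.

Embed $\bar\Sigma$ in $\mathbb R^3$ as a closed ball. By Theorem 1, the coefficients of (29) extend smoothly and symmetrically across its boundary. Outside a small neighborhood of the graph of $U_0$, interpolate them to $\mathbf A^t=1$, $\mathbf A^p=0$, $\mathbf S=0$. Extend the data by a fixed extension operator that is bounded on every $H^s$. For a short time, the restriction to $\bar\Sigma$ of the resulting solution solves (25). Continuous dependence and smoothness are inherited.

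*Uniqueness.* Let $V$ be the difference of two solutions, both of which are $C^1$. It satisfies $\mathbf A^t\partial_tV=\mathbf A^p\partial_pV+O(|V|)$, with the matrices evaluated on one of the solutions. Integrate by parts with a smooth measure equal to $dx\,d\Omega$ near the boundary. By (30),

$$
\frac{d}{dt}\int_{\bar\Sigma}V\cdot\mathbf A^tV+2\oint_{x=0}|V_\Pi|^2\,d\Omega\le C\int_{\bar\Sigma}V\cdot\mathbf A^tV .
\tag{38}
$$

Grönwall's inequality gives $V=0$ if $V(0)=0$. In particular the solution does not depend on the extensions. This proves (i), and (ii) then follows from (14).

*Propagation of the constraints.* Since $\partial_tC_j=0$, equation (19) holds wherever $C_j$ vanishes initially. For $s\ge4$ we have $U\in C^2$, so that $h\in C^3$ and $Z\in C^2$ at finite $R$. The terms of (19) other than $\mathcal S(\partial,Z)$ have the form $WZ$ with $W\in C^1$. The contracted Bianchi identity therefore gives

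$$
\mathfrak g^{\mu\nu}\partial_\mu\partial_\nu Z^\beta=\text{terms linear and homogeneous in }(Z,\partial Z).
\tag{39}
$$

Where $Z=0$ on the initial slice we have $\partial_\lambda Z=t_\lambda\dot Z$, and (19) gives $2|g|G^{\alpha\beta}t_\alpha=a\dot Z^\beta$. Hence $\dot Z=0$ there too. Uniqueness for (39) implies $Z=0$, and thus $G=0$, in the domain of dependence.

It remains to identify that domain. As $h\to0$ uniformly at infinity, $t+R/2$ has a timelike gradient for $R\geq R_2$, say. It increases to the future, because $\partial_t$ is future timelike. A past-directed causal curve starting at radius $R_1$ therefore stays within $R\le\max(R_1,R_2)+2t_*$, and so reaches the initial slice. This proves the first assertion of (iii).

For the second, note that

$$
w\,\mathfrak g(dx+C_*dt,\,dx+C_*dt)=\frac{c^{ij}n_in_j}{w}-2C_*b^in_i-C_*^2\,wa .
$$

This is negative throughout the collar when $C_*$ is large. Past-directed causal curves then cannot leave the region $x+C_*t<x_1$. This proves Theorem 2. ∎

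**Remark 2 (logarithms).** In the algebraic family, part (i) says that for smooth data $h$ has a complete asymptotic expansion in powers of $R^{-1/\ell}$. No logarithm is generated at any order, even by constraint violations.

**Remark 3 (waveform).** For a smooth solution, (9) and (12) give $\partial_\mu\partial_\nu h=L_\mu L_\nu\ddot h+o(R^{-1})$ and $\partial h=O(R^{-1})$. Since $R\ddot h$ is transverse and trace-free in the limit, the Riemann tensor satisfies

$$
\lim_{R\to\infty}R\,\mathrm{Riem}_{0i0j}=\tfrac12\,\partial_t(\mathcal T\Pi)_{ij}\big|_{x=0}.
$$

The waveform is thus read off directly from an evolved variable.

## VII. Initial data

It remains to show that the smoothness required of the data does not bring peeling back. We write $\phi=O_\infty(R^{-\alpha})$ if $\phi$ and all its derivatives with respect to $\partial_u$, $R\partial_R|_u$ and $\slashed\partial_i$ are $O(R^{-\alpha})$. Consider a smooth vacuum metric defined for $|u|<u_0$ and large $R$, in one of two classes.

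*Class A.* For some $0<\delta\le1/2$ and a smooth tensor $N(u,n^i)$,

$$
\begin{gathered}
h=O_\infty(R^{-2\delta}),\qquad h(L,L)=O_\infty(R^{-1-\delta}),\qquad \dot h=O_\infty(R^{-1+\delta}),\\
\dot h\cdot L=O_\infty(R^{-1-\delta}),\qquad \mathcal T\dot h=N/R+O_\infty(R^{-1-\delta}).
\end{gathered}
\tag{40}
$$

*Class B.* The tensor $Rh$ is a smooth function of $(u,1/R,n^i)$, and $Rh\cdot L=0$ at $1/R=0$.

Class B contains the Bondi–Sachs metrics that are smooth in $1/R$, and Kerr in outgoing Kerr–Schild coordinates. Class A is much larger. It allows arbitrary logarithms in the subleading terms, logarithmic growth of the gauge components of $Rh$, and stationary tails that decay arbitrarily slowly as a power.

For example, take a Bondi–Sachs metric with the usual functions $\beta,V,U^A,\gamma_{AB}$ and areal radius $R$. Then $h\cdot L=0$ exactly. Up to sign, the other components of $h$ in an orthonormal frame are those of $V/R-1$, $RU^A$ and $e^{2\beta}\gamma^{AB}-q^{AB}$, where $q^{AB}$ is the unit sphere metric. Suppose these have expansions in $R^{-i}\log^jR$ with $i\geq1$, as in [2], and that $R\,\partial_u\gamma_{AB}$ has a limit. Then (40) holds with $\delta=1/4$. The asymptotics established in [16] for perturbations of Minkowski space are also of type (40), in outgoing Eddington–Finkelstein coordinates.

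**Theorem 3.** *Let $g$ be of class A and use the logarithmic family, or let $g$ be of class B and use any weights satisfying (10). Then, after a change of coordinates that fixes the slice $t=0$ pointwise, there are $h_0$ and $f$ satisfying (13) for which $g$ induces admissible $C^\infty$ data on a collar $x<x_1$. These data satisfy all the constraints. They therefore have a vacuum development described by a solution of (25) that is smooth up to $\mathscr I^+$.*

*Removing the gauge radiation.* On the slice put $\xi=-\mathcal A\dot h$, and extend $\xi$ independently of $t$. Change coordinates near the slice by $X^\mu\to X^\mu+\frac12t^2\xi^\mu$. The Jacobian is $1+t\,\xi\otimes dt+O(t^2)$. By the transformation law of the density $\mathfrak g^{\mu\nu}$, the value of $h$ on the slice is unchanged, and $\dot h$ becomes $\dot h+\mathcal S(dt,\xi)$. By (6), the new value is

$$
\dot h_{\rm new}=\mathcal T\dot h-\mathcal J(\dot h\cdot L)+\Delta,\qquad 
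\Delta=(\mathcal S-\mathcal S_\eta)(dt,\xi)+\frac1w\mathcal S_\eta(dR,\xi).
\tag{41}
$$

*Smoothness on the slice.* We claim that in both cases

$$
h\in\omega C^\infty,\qquad w\,h(L,L)\in C^\infty,\qquad R\,\mathcal T\dot h\in C^\infty,\qquad \dot h\cdot L,\ \Delta\in\omega R^{-1}C^\infty,
\tag{42}
$$

and that $w\,h(L,L)$ vanishes at $x=0$.

On the slice $u=x$. In class B, therefore, $h$, $\dot h$ and $\xi$ lie in $R^{-1}C^\infty$, while $h\cdot L$ and $\dot h\cdot L$ lie in $R^{-2}C^\infty$. The claim follows from (11).

In class A with the logarithmic family, the derivative along the slice is

$$
\partial_x=\partial_u-x^{-2}R\partial_R|_u ,
$$

and $R^{-\delta}=e^{-\delta/x}$. Every function that is $O_\infty(R^{-\delta})$ thus restricts to a smooth function of $x$ that vanishes to infinite order at $x=0$. It remains so after division by any power of $x$. Now $\omega=x^{\kappa+2}$ and $w=R/x^2$. Also $\Delta=O_\infty(R^{-2\delta})\,\xi=O_\infty(R^{-1-\delta})$, and $N(x,n^i)$ is smooth. The claim follows from (40).

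*The data.* On the slice choose

$$
h_0=h,\qquad f^\mu=t_\nu\dot h_{\rm new}^{\mu\nu}+e_ih^{\mu i},\qquad \Phi=m=\Psi_j=0,\qquad \Pi=M^{-1}\dot h_{\rm new}.
$$

By (41) and (42), $\dot h_{\rm new}=\mathcal T\dot h+\omega R^{-1}C^\infty$. Since $(\mathcal T\dot h)\cdot L=0$, (9) and (12) give $f\in\omega R^{-1}C^\infty$, so (13) holds. Since $\chi\omega=R/w$, we also have

$$
\Pi=R\,\mathcal T\dot h+(R/w)\,C^\infty\subset C^\infty .
$$

By construction $C_j=0$ and $F=f=\Gamma$. The Einstein constraints hold because $g$ is vacuum. At $x=0$ we have $wa=2$ and $c^{ij}=\delta^{ij}$, so the data are admissible on a collar.

To apply Theorem 2, multiply $h_0$, $f$ and $\Pi$ by a cutoff supported in that collar and equal to one on a smaller collar $x<x_1$. Admissibility is preserved, because $a$ and $c^{ij}$ are affine in $h$ and $h=0$ is admissible. Parts (i) and (iii) of Theorem 2 now give the development. ∎

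The proof uses only $h$ and $\dot h$ on the initial slice. It therefore applies to any solution of the constraints with the corresponding fall-off.

## VIII. Conclusions

We have written the vacuum Einstein equations in dual-frame GHG as a symmetric hyperbolic system that is regular at $\mathscr I^+$. Only the metric, its first derivatives and one scalar are evolved. Both kinds of formally singular terms left in [12] are absent. The terms from the ugly fields disappear because the damping rate is matched to the rescaling. The term from the gauge driver disappears because the driver obeys an ordinary differential equation, whose spatial derivatives are absorbed by (23). Unphysical radiation is still suppressed, and the asymptotic statements are proved by energy estimates rather than formal expansions.

Unlike the conformal field equations, the system accepts spacetimes that do not peel. Their logarithms are not removed, but they become smooth functions of $x=1/\log R$.

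The result has limitations.

- It is local in time, and we have not solved the constraints on the slices (8).
- In the algebraic family the compactification grows at most like $w\sim R^{4/3}$. The conformal case $w\sim R^2$, treated with singular terms in [12,15], is not covered.
- The decay proved for the unphysical fields is $R^{-1}\chi^{-1}$, with $\chi$ growing more slowly than $R^{1/2}$. This is weaker than the formal rate in [12].
- The symmetrizer needs $\partial_t$ to be timelike, so near a black hole one would cut off the modifications and use a standard GHG reduction.

We have made no numerical tests. The accuracy attainable with the two families of compactifications, and the behavior of the system at late times, remain to be studied.

## References

[1] J. Winicour, Found. Phys. **15**, 605 (1985).

[2] P. T. Chruściel, M. A. H. MacCallum and D. B. Singleton, Phil. Trans. R. Soc. Lond. A **350**, 113 (1995).

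[3] L. M. A. Kehrberger, Ann. Henri Poincaré **23**, 829 (2022).

[4] H. Friedrich, Commun. Math. Phys. **91**, 445 (1983).

[5] A. Nützi, arXiv:2510.01964.

[6] A. Zenginoğlu, A. Nützi and S. Bernuzzi, arXiv:2611.41779.

[7] A. Zenginoğlu, Class. Quantum Grav. **25**, 195025 (2008).

[8] A. Vañó-Viñuales, arXiv:2611.31379.

[9] H. Zhu and J. Östör, arXiv:2612.09955.

[10] D. Hilditch, E. Harms, M. Bugner, H. Rüter and B. Brügmann, Class. Quantum Grav. **35**, 055003 (2018).

[11] E. Gasperín, S. Gautam, D. Hilditch and A. Vañó-Viñuales, arXiv:1909.11749.

[12] M. Duarte, J. C. Feng, E. Gasperín and D. Hilditch, Class. Quantum Grav. **40**, 025011 (2023), arXiv:2206.13661.

[13] M. Duarte, J. C. Feng, E. Gasperín and D. Hilditch, arXiv:2205.09405.

[14] C. Peterson, S. Gautam, A. Vañó-Viñuales and D. Hilditch, Phys. Rev. D **110**, 124033 (2024).

[15] C. Peterson and D. Hilditch, Phys. Rev. D **112**, 024078 (2025).

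[16] P. Hintz and A. Vasy, Ann. PDE **6**, 2 (2020), arXiv:1711.00195.

[17] P. Hintz, arXiv:2302.13804.

[18] L. Lindblom and B. Szilágyi, arXiv:0904.4873.

[19] L. Blanchet, Proc. R. Soc. Lond. A **409**, 383 (1987).

[20] G. Calabrese, C. Gundlach and D. Hilditch, Class. Quantum Grav. **23**, 4829 (2006).

[21] A. Hassell, R. Mazzeo and R. B. Melrose, Commun. Anal. Geom. **3**, 115 (1995).

[22] L. D. Landau and E. M. Lifshitz, *The Classical Theory of Fields*, 4th ed. (Pergamon, 1975), §96.

[23] H. Lindblad and I. Rodnianski, C. R. Math. Acad. Sci. Paris **336**, 901 (2003).

[24] A. E. Fischer and J. E. Marsden, Commun. Math. Phys. **28**, 1 (1972).

[25] T. Kato, Arch. Ration. Mech. Anal. **58**, 181 (1975); M. E. Taylor, *Partial Differential Equations III* (Springer), ch. 16.
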